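\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,array,longtable}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
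\newcommand{\ent}[3]{\textbf{#1} $(#2)$: $#3$}

\title[A short proof for the 105 families]
{A short proof that Fano threefolds form 105 families in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that there are exactly 105 irreducible
deformation families of smooth Fano threefolds in every positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, the work of Fano, Iskovskikh, Shokurov, Mori and Mukai
sorts Fano threefolds into 105 deformation families
\cite{MM81}, \cite{MM85}, \cite{MM03}, \cite{IP99}.
In positive characteristic, Asai and Tanaka showed that each Fano threefold fits one of
the same 105 descriptions \cite{FanoIII}, \cite{FanoIV},
and Kanemitsu and Tanaka completed Mukai's description of the prime ones \cite{KT26}.
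The classification left open whether each description occurs and gives exactly one family
\cite[Remark 1.3]{FanoIII}, \cite[Subsection 1.2]{FanoIV}.
Tanaka settled this in \cite[Theorem 1.1]{Tan26}.
We give a simpler proof of his theorem.

\begin{thm}[Theorem \ref{t final}]\label{intro main}
Over an algebraically closed field $k$ of characteristic $p>0$,
Fano threefolds fall into exactly $105$ deformation families.
For each number x-yz of \cite[Section 7]{FanoIV}, there is a smooth projective morphism
$\pi:\cX\to U$ of integral quasi-projective $k$-schemes whose closed fibres are,
up to isomorphism, precisely the Fano threefolds of No.\ x-yz.
\end{thm}

\subsection{Proof of Theorem \ref{intro main}}

For each number we select one construction, either a zero locus or a blowup of a zero
locus along curves, and call its outputs \emph{models}.
The classification says that every Fano threefold is a model. We prove three things.
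\begin{enumerate}
\item Fano models of different numbers have different numerical invariants
(Section \ref{s families}).
\item Every number has a Fano model (Sections \ref{s ex crit} and \ref{s ex}).
\item The Fano models of one number are parametrised by a variety
(Sections \ref{s irr crit} and \ref{s irr}).
\end{enumerate}

The main saving comes from (1), which shows both that the number is a deformation
invariant and that our examples have the intended numbers.
In \cite{Tan26}, invariance is obtained by deforming extremal contractions.
That route passes through the rigidity of the Mori cone and a base point free theorem,
and so through Kodaira vanishing, liftability, Keel's theorem and alterations.
Here a few small determinants replace it.
We neither need nor reprove the auxiliary base point free theorem
\cite[Theorem 1.2]{Tan26}.

In (2), a double cover is a quadric section of a cone, so the ordinary Bertini theorem
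applies even if $p=2$. The same theorem handles No.\ 3-2 and the elliptic curves on
del Pezzo threefolds, and a dimension count handles No.\ 1-10.
In (3), we parametrise equations and maps from curves instead of isomorphism classes.
Thus no uniqueness theorem for rigid threefolds such as $V_5$ is needed,
nor are automorphism schemes, the Fischer--Grauert theorem or Picard stacks.

\subsection{Relation to earlier work}

We start from the same classification as \cite{Tan26} (Theorem \ref{t classification}),
and use no result of \cite{Tan26}. Several ideas are borrowed, however.
Separating the families by Betti numbers, degree and a discriminant is the method of
Mori and Mukai in characteristic zero \cite{MM85}.
So is the general plan of (2) and (3).
Lemma \ref{l ample}(a) is \cite[Proposition 2.12]{MM85}, and
Lemma \ref{l ample}(b) is the smooth case of \cite[Proposition 4.6]{Tan26};
we give one proof for both.
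From \cite{Tan26} we also take several of the surfaces in Section \ref{s ex},
the equations uniting the two forms of Nos.\ 1-2 and 2-6,
the use of the moduli of curves, and the device of choosing a curve before the
threefold containing it.
The existence of No.\ 1-10 is known from \cite{IKTT26}, and
the Grassmannian case of Lemma \ref{l curves} from \cite{Str87}.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p>0$.
Varieties, curves and threefolds are integral.
A \emph{Fano threefold} is a smooth projective threefold $X$ with $-K_X$ ample.
Two of them lie in the same \emph{deformation family} if they are joined by a chain of
smooth projective families of Fano threefolds over connected $k$-schemes of finite type.
\item Betti numbers are $\ell$-adic for a fixed prime $\ell\neq p$.
We put $v(X):=(-K_X)^3$ and $q(X):=b_3(X)/2$.
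\item Pullbacks of divisor classes keep their names.
Projective bundles parametrise quotients, and $\xi$ is the tautological class.
\item $Q\subset\P^4$ is the smooth quadric, and $V_1,\dots,V_5$ stand for
models of types 1-11, \dots, 1-15 (Definition \ref{d model}).
On these and on $\P^3$, $H$ is the class of $\MO(1)$.
\item $V_7$ is the blowup of $\P^3$ at a point $o$, with exceptional divisor $E$.
We use the basis $H$, $F:=H-E$ of $\Pic V_7$, so that $-K_{V_7}=2H+2F$.
\item The standard bases of the Picard groups of
$W:=\{\sum x_iy_i=0\}\subset\P^2\times\P^2$ and of $\P^1\times\P^2$ are
$h_1,h_2$ and $a,h$, respectively.
\item $\Cone(B,L)$ is the projective cone over $B$ embedded by $|L|$.
\item $\Sigma_7,\dots,\Sigma_{10}$ are the spinor tenfold, $\Gr(2,6)$,
the Lagrangian Grassmannian $\mathrm{LG}(3,6)$, and the quotient of $G_2$ by the reduced
parabolic subgroup attached to the long root.
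Each is embedded by the ample generator of its Picard group.
\end{enumerate}

\subsection{Fano threefolds and their models}

\begin{dfn}\label{d model}
A \emph{model of type x-yz} is defined as follows.

(A) For the 34 numbers in Table \ref{tab A}, we are given a projective variety $P$
and a vector bundle $\cE$ of rank $\dim P-3$.
A sum of line bundles is recorded by its degrees, and a dash means $\cE=0$.
On $\Gr(3,7)$, $\cU$ is the universal subbundle.
A model is the zero scheme of a section of $\cE$, provided that it is smooth of pure
dimension three.

(B) For the 71 numbers in Table \ref{tab B}, a model is the blowup of $Y$, itself a model
from Table \ref{tab A}, along disjoint smooth curves, one for each listed summand:
\begin{itemize}
\item $[D,D']$ is a complete intersection of members of $|D|$ and $|D'|$;
\item $R_\beta$ is a rational curve of degree $\beta$ on the chosen basis of $\Pic Y$;
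\item $C_{g,d}$ is a curve of genus $g$ and degree $d$.
\end{itemize}
A superscript $(m)$ means that $m$ distinct points of that curve are \emph{marked},
and that we afterwards blow up the fibres of the exceptional divisor over them.
\end{dfn}

Models are not assumed to be Fano. The tables also list $(v,q)$, with $q$ omitted when
it is zero; these values are justified in Proposition \ref{p values}.

{\footnotesize
\begin{longtable}{llll|llll}
\caption{Zero loci.}\label{tab A}\\
No. & $v,q$ & $P$ & $\cE$ & No. & $v,q$ & $P$ & $\cE$\\ \hline
1-1 & $2,52$ & $\P(1^4,3)$ & $6$ &
2-2 & $6,20$ & $\Cone(\P^1\times\P^2,a+2h)$ & $2$\\
1-2 & $4,30$ & $\P(1^5,2)$ & $2,4$ &
2-6 & $12,9$ & $\Cone(\P^2\times\P^2,\MO(1,1))$ & $1,2$\\
1-3 & $6,20$ & $\P^5$ & $2,3$ &
2-8 & $14,9$ & $\Cone(V_7,H+F)$ & $2$\\
1-4 & $8,14$ & $\P^6$ & $2,2,2$ &
2-18 & $24,2$ & $\Cone(\P^1\times\P^2,a+h)$ & $2$\\
1-5 & $10,10$ & $\Cone(\Gr(2,5),\MO(1))$ & $1^3,2$ &
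2-24 & $30$ & $\P^2\times\P^2$ & $(1,2)$\\
1-6 & $12,7$ & $\Sigma_7$ & $1^7$ &
2-32 & $48$ & $W$ & --\\
1-7 & $14,5$ & $\Sigma_8$ & $1^5$ &
2-34 & $54$ & $\P^1\times\P^2$ & --\\
1-8 & $16,3$ & $\Sigma_9$ & $1^3$ &
2-35 & $56$ & $V_7$ & --\\
1-9 & $18,2$ & $\Sigma_{10}$ & $1^2$ &
2-36 & $62$ & $\P_{\P^2}(\MO\oplus\MO(2))$ & --\\
1-10 & $22$ & $\Gr(3,7)$ & $(\wedge^2\cU^\vee)^3$ &
3-1 & $12,8$ & $\Cone((\P^1)^3,\MO(1,1,1))$ & $2$\\
1-11 & $8,21$ & $\P(1^3,2,3)$ & $6$ &
3-2 & $14,3$ & $\P_{\P^1\times\P^1}(\MO(1,1)\oplus\MO^2)$ & $2\xi+(0,1)$\\
1-12 & $16,10$ & $\P(1^4,2)$ & $4$ &
3-3 & $18,3$ & $\P^1\times\P^1\times\P^2$ & $(1,1,2)$\\
1-13 & $24,5$ & $\P^4$ & $3$ &
3-8 & $24$ & $\F_1\times\P^2$ & $(h,2)$\\
1-14 & $32,2$ & $\P^5$ & $2,2$ &
3-17 & $36$ & $\P^1\times\P^1\times\P^2$ & $(1,1,1)$\\
1-15 & $40$ & $\Gr(2,5)$ & $1^3$ &
3-27 & $48$ & $(\P^1)^3$ & --\\
1-16 & $54$ & $\P^4$ & $2$ &
3-31 & $52$ & $\P_{\P^1\times\P^1}(\MO\oplus\MO(1,1))$ & --\\
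1-17 & $64$ & $\P^3$ & -- &
4-1 & $24,1$ & $(\P^1)^4$ & $(1,1,1,1)$
\end{longtable}

\begin{longtable}{l|lll}
\caption{Blowups. An entry reads \textbf{No.} $(v,q)$: centre.}\label{tab B}\\
$Y$ & & & \\ \hline
$\P^3$
& \ent{2-4}{10,10}{[3H,3H]} & \ent{2-9}{16,5}{C_{5,7}} & \ent{2-12}{20,3}{C_{3,6}}\\
& \ent{2-15}{22,4}{[2H,3H]} & \ent{2-17}{24,1}{C_{1,5}} & \ent{2-22}{30}{R_4}\\
& \ent{2-25}{32,1}{[2H,2H]} & \ent{2-27}{38}{R_3} & \ent{2-28}{40,1}{[H,3H]}\\
& \ent{2-30}{46}{R_2} & \ent{2-33}{54}{R_1} & \ent{3-6}{22,1}{R_1+[2H,2H]}\\
& \ent{3-12}{28}{R_1+R_3} & \ent{3-18}{36}{R_1+R_2} & \ent{3-25}{44}{R_1+R_1}\\
& \ent{4-9}{40}{R_1^{(1)}+R_1} & \ent{4-12}{46}{R_1^{(2)}}
& \ent{5-2}{36}{R_1^{(2)}+R_1}\\ \hline
$Q$
& \ent{2-7}{14,5}{[2H,2H]} & \ent{2-13}{20,2}{C_{2,6}} & \ent{2-21}{28}{R_4}\\
& \ent{2-23}{30,1}{[H,2H]} & \ent{2-26}{34}{R_3} & \ent{2-29}{40}{[H,H]}\\
& \ent{2-31}{46}{R_1} & \ent{3-10}{26}{[H,H]+[H,H]} & \ent{3-15}{32}{R_1+[H,H]}\\
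& \ent{3-20}{38}{R_1+R_1} & \ent{4-4}{32}{[H,H]^{(2)}}
& \ent{5-1}{28}{[H,H]^{(3)}}\\ \hline
$V_1$ & \ent{2-1}{4,22}{[H,H]} & & \\
$V_2$ & \ent{2-3}{8,11}{[H,H]} & & \\
$V_3$ & \ent{2-5}{12,6}{[H,H]} & \ent{2-11}{18,5}{R_1} & \\
$V_4$ & \ent{2-10}{16,3}{[H,H]} & \ent{2-16}{22,2}{R_2} & \ent{2-19}{26,2}{R_1}\\
$V_5$ & \ent{2-14}{20,1}{[H,H]} & \ent{2-20}{26}{R_3} & \\ \hline
$W$
& \ent{3-7}{24,1}{[h_1+h_2,h_1+h_2]} & \ent{3-13}{30}{R_{2,2}}
& \ent{3-24}{42}{[h_1,h_1]}\\
& \ent{4-7}{36}{[h_1,h_1]+[h_2,h_2]} & & \\ \hline
$V_7$
& \ent{3-11}{28,1}{[H+F,H+F]} & \ent{3-14}{32,1}{[H,3H]} & \ent{3-16}{34}{R_{3,2}}\\
& \ent{3-19}{38}{R_{2,2}} & \ent{3-23}{42}{R_{2,1}} & \ent{3-26}{46}{R_{1,1}}\\
& \ent{3-29}{50}{R_{0,1}} & \ent{3-30}{50}{R_{1,0}} & \\ \hline
$\P^1\times\P^2$
& \ent{3-5}{20}{R_{5,2}} & \ent{3-21}{38}{R_{2,1}} & \ent{3-22}{40}{R_{0,2}}\\
& \ent{4-5}{32}{R_{2,1}+R_{1,0}} & \ent{4-11}{44}{R_{1,0}^{(1)}} & \\
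& \multicolumn{3}{l}{\textbf{3-28, 4-10, 5-3, 6-1, \dots, 10-1} $(54-6n)$:
$n$ curves $R_{1,0}$, for $n=1,\dots,8$}\\ \hline
$(\P^1)^3$
& \multicolumn{3}{l}{\textbf{4-8, 4-6, 4-3, 4-13} $(38-4d)$:
$R_{1,1,d}$, for $d=0,1,2,3$}\\ \hline
2-18 & \ent{3-4}{18,2}{[h,h]} & & \\
2-36 & \ent{3-9}{26,3}{[\xi,4h]} & & \\
3-31 & \ent{4-2}{28,1}{[\xi,(2,2)]} & &
\end{longtable}
}

In Nos.\ 3-4, 3-8 and 3-9, $h$ is the pullback of a line under the natural map to $\P^2$.

The following is the classification result that we use.
It does not assert that any model exists, nor that a Fano model of type x-yz has
No.\ x-yz.

\begin{thm}\label{t classification}
Let $X$ be a Fano threefold over $k$.
\begin{enumerate}
\item $H^i(X,\MO_X)=0$ for $i>0$, and $\Pic X\simeq\Z^{\rho(X)}$.
\item $X$ has one of the $105$ numbers. If its number is x-yz,
then $X$ is isomorphic to a model of type x-yz.
\end{enumerate}
\end{thm}

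Part (1) is \cite[Theorem 2.4]{FanoI}.
Part (2) is \cite[Section 7]{FanoIV}, together with \cite[Theorem 1.2]{KT26}
for Nos.\ 1-5 to 1-10.

\begin{rem}
We have rephrased the descriptions of \cite{FanoIV} in the following places.
\begin{enumerate}
\item The double covers $X\to B$ in the list are split. Hence they have equations
$z^2+sz+t=0$ with $s\in H^0(L)$ and $t\in H^0(L^2)$, and are quadric sections of
$\Cone(B,L)$. The spaces $\P(1^n,m)$ are such cones.
For Nos.\ 1-2 and 2-6, one gets the hypersurface in $\P^4$ or $\P^2\times\P^2$ when the
first equation involves $z$, and the double cover of $Q$ or $W$ when it does not.
\item The bundle for No.\ 3-2 has been twisted by $\MO(1,1)$.
For Nos.\ 3-9 and 4-2, a section disjoint from the negative section belongs to $|\xi|$.
\item When a point and a curve of $\P^3$ are blown up, we blow up the point first.
The product of $\P^1$ with a blowup of $\P^2$ is viewed as a blowup of $\P^1\times\P^2$.
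\item No.\ 3-19 is a blowup of $Q$ at two points.
No line of $Q$ contains both, since its strict transform would have
anticanonical degree $-1$.
Projection from the first point identifies the blowup of $Q$ at that point with the
blowup of $\P^3$ along a conic, and sends the second point to a point off the conic.
This gives $R_{2,2}$ on $V_7$.
\end{enumerate}
\end{rem}

\section{Families of Fano threefolds}\label{s families}

\subsection{Numerical invariants}

\begin{lem}\label{l constant}
Let $\cX\to U$ be a smooth projective family of Fano threefolds over a connected
noetherian $\Z[1/\ell]$-scheme.
Then all geometric fibres $X$ have the same $b_3$, and their groups $\Pic X$ are
isomorphic compatibly with $K_X$ and the intersection form.
\end{lem}

\begin{proof}
The claim on $b_3$ is smooth and proper base change.
Since $H^1(\MO_X)=0$, extending an algebraically closed ground field does not change
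$\Pic X$. So we may take $U=\Spec R$, where $R$ is a complete discrete valuation ring
with algebraically closed residue field. Let $X$ be the closed fibre, and let
$R'$ be the normalisation of $R$ in a finite extension $K'$ of its fraction field.
The restriction $\Pic\cX_{R'}\to\Pic X$ is bijective by
$H^1(\MO_X)=H^2(\MO_X)=0$ and Grothendieck's existence theorem.
The restriction $\Pic\cX_{R'}\to\Pic\cX_{K'}$ is bijective because $\cX_{R'}$ is
regular and $X$ is a principal prime divisor on it. Now pass to the limit over $K'$.
\end{proof}

\begin{prop}\label{p values}
A model of type x-yz is non-empty and connected, and has the tabulated values of $(v,q)$.
If it is Fano, then its Picard number is $x$.
\end{prop}

\begin{proof}
Consider Table \ref{tab A}. In characteristic zero, the models of one type form a smooth
projective family over an open subset of $H^0(P,\cE)$.
This family contains the classical Fano threefolds of that number.
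So all its fibres have $b_0=1$, $b_2=x$ and the classical values of $(v,q)$
\cite[Chapter 12]{IP99}, which are those we have listed.

The pair $(P,\cE)$ is defined and flat over $\Z$, and sections of $\cE$ lift from $k$ to
the Witt vectors. Indeed, one has monomial bases when $P$ is toric, and Kempf vanishing
for the homogeneous spaces and the cone over $\Gr(2,5)$.
Lift a section defining a model. Locally it is a regular sequence on the closed fibre,
so its zero scheme is flat, hence smooth, and projective over the Witt vectors.
The assertion follows from smooth and proper base change and Lemma \ref{l constant}.

In Table \ref{tab B}, each $Y$ is Fano by adjunction.
Blowing up a curve $C$ of genus $g$ adds $1$ to $\rho$, adds $g$ to $q$,
and adds $2K\cdot C+2g-2$ to $v$. This gives the listed values.
\end{proof}

\subsection{Invariance of the number}

\begin{prop}\label{p separate}
The invariants in Lemma \ref{l constant} distinguish Fano models of different types.
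\end{prop}

\begin{proof}
By the tables, $(\rho,v,q)$ determines the type except within ten groups.
Two of them are $\{\text{2-33},\text{2-34}\}$ and $\{\text{3-27},\text{3-28}\}$.
On $\P^1\times\P^2$ every $D^3$ is divisible by $3$, whereas $H^3=1$ on 2-33.
On $(\P^1)^3$ the canonical class is divisible by $2$, whereas on 3-28 it has degree $-1$
on an exceptional fibre.

For the other eight groups, let $\delta(X)$ be the absolute value of the determinant of
the form $\langle D,D'\rangle:=-K_X\cdot D\cdot D'$ on $\Pic X$.
On $\P^3$, $Q$, $V_7$, $W$ and $\P^1\times\P^2$, its Gram matrices $G$ are
\[
(4),\qquad (6),\qquad
\begin{pmatrix}4&4\\4&2\end{pmatrix},\qquad
\begin{pmatrix}2&4\\4&2\end{pmatrix},\qquad
\begin{pmatrix}0&3\\3&2\end{pmatrix}.
\]
Blowing up a smooth rational curve $C$ keeps the form on the old classes, and adds a class
$E$ with $\langle D,E\rangle=D\cdot C$ and $\langle E,E\rangle=-2$.
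Hence blowing up $n$ disjoint smooth rational curves with degree vectors $\beta_i$ gives
\[
\delta=2^n\,\Bigl|\det\Bigl(G+\tfrac12\sum_i\beta_i\beta_i^{t}\Bigr)\Bigr|.
\]
Marked points are handled by a second application of this rule, as a fibre of $E$ has degree
$-1$ on $E$ and $0$ on the other basis elements. For example, 4-4 has
$\delta=4\,\bigl|\det\left(\begin{smallmatrix}6&2\\2&-1\end{smallmatrix}\right)\bigr|=40$.
We obtain:
\[
\begin{array}{l|l||l|l}
\text{types}&\delta&\text{types}&\delta\\ \hline
\text{2-22, 2-24}&24,\ 21^*&\text{3-23, 3-24}&20,\ 22\\
\text{2-30, 2-31}&12,\ 13&\text{3-29, 3-30}&12,\ 14\\
\text{3-17, 3-18}&28^*,\ 26&\text{4-4, 4-5}&40,\ 39\\
\text{3-19, 3-20, 3-21}&24,\ 28,\ 22&\text{5-2, 5-3}&44,\ 48
\end{array}
\]
The starred values belong to the divisors 2-24 and 3-17.
They are computed on the classes restricted from $P$, whose Gram matrices are
$\left(\begin{smallmatrix}2&5\\5&2\end{smallmatrix}\right)$ and
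$\left(\begin{smallmatrix}0&2&3\\2&0&3\\3&3&2\end{smallmatrix}\right)$.
These classes span a sublattice of full rank, so $\delta$ is the starred value divided by
a square. Thus $\delta$ separates each group.
\end{proof}

\begin{thm}\label{t number}
A Fano threefold is of No.\ x-yz if and only if it is a model of type x-yz.
The number is constant on each deformation family.
\end{thm}

\begin{proof}
A Fano threefold is a model of the type given by its number
(Theorem \ref{t classification}), and of no other type (Proposition \ref{p separate}).
The second claim follows from Lemma \ref{l constant} and Proposition \ref{p separate}.
\end{proof}

\section{Existence criteria}\label{s ex crit}

\subsection{Zero loci}

By the Bertini theorem we mean that a general hyperplane meets a smooth locally closed
subscheme of $\P^n$ transversally. This holds in every characteristic
\cite[Th\'eor\`eme 6.3]{Jou83}. For No.\ 1-10 we need the following substitute.

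\begin{lem}\label{l net}
A general triple $(\omega_1,\omega_2,\omega_3)$ of alternating forms on $V=k^7$ defines a
section of $(\wedge^2\cU^\vee)^3$ on $\Gr(3,V)$ which is transversal to the zero section.
\end{lem}

\begin{proof}
Fix a three-dimensional subspace $U\subset V$. As $\dim\Gr(3,V)=12$, it suffices to show
that the triples vanishing non-transversally at $[U]$ have codimension at least $13$.

Vanishing at $[U]$ imposes $9$ linear conditions, and leaves arbitrary the map
\[
\alpha:U^3\to(V/U)^\vee,\qquad (u_i)\mapsto\sum\omega_i(u_i,-).
\]
The derivative of the section sends $\varphi\in\Hom(U,V/U)$ to the three forms
$\omega_i(\varphi u,u')+\omega_i(u,\varphi u')$.
View $\lambda=(\lambda_i)\in(\wedge^2U)^3$ as a map $U^\vee\to U^3$.
Then the transpose of the derivative is $\lambda\mapsto\pm\,\alpha\circ\lambda$.
So transversality fails exactly when $\alpha\circ\lambda=0$ for some $[\lambda]\in\P^8$.
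For fixed $\lambda$, this imposes $4\rank\lambda$ linear conditions on $\alpha$.

A nonzero $\lambda_i$ has rank two and is determined up to a scalar by its kernel.
Hence $\rank\lambda=2$ on the locus $\P^2\times\P^2$ where the $\lambda_i$ are
proportional, and $\rank\lambda=3$ elsewhere.
The codimension is therefore at least $9+\min(8-4,\,12-8)=13$.
\end{proof}

\subsection{Blowup along curves}

We say that a divisor $M$ \emph{cuts out} a closed subscheme $Z$ if $\cI_Z(M)$ is globally
generated. If $M_1$ and $M_2$ cut out disjoint subschemes, then $M_1+M_2$ cuts out their
union.

\begin{lem}\label{l ample}
Let $\sigma:X\to Y$ be the blowup of a smooth projective threefold along a disjoint union
$Z$ of smooth curves. Then $X$ is Fano under either of the following conditions.
\begin{enumerate}
\item[(a)] $Z$ is cut out by a divisor $M$ with $-K_Y-M$ ample.
\item[(b)] $Z$ lies on a smooth surface $S\subset Y$ with $-K_Y-S$ and $-K_Y|_S-Z$ ample.
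\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find an ample $\Q$-divisor $A$ on $Y$ such that $N:=-K_X-\sigma^*A$ is nef.
Indeed, $-K_X$ is $\sigma$-ample, so $-K_X+n\sigma^*A$ is ample for $n\gg0$,
and adding $nN$ gives $-(n+1)K_X$.

In case (a), take $A=-K_Y-M$; then $N$ is globally generated.
In case (b), take $A$ so small that $-K_Y-S-A$ and $(-K_Y-A)|_S-Z$ remain ample.
We have $N=\sigma^*(-K_Y-S-A)+S'$ for the strict transform $S'\simeq S$.
Thus $N$ is non-negative on curves not contained in $S'$, and
$N|_{S'}=(-K_Y-A)|_S-Z$ is ample.
\end{proof}

\section{Proof of existence}\label{s ex}

\subsection{Zero loci}

\begin{prop}\label{p exist A}
For every number in Table \ref{tab A}, a general section of $\cE$ defines a Fano model.
\end{prop}

\begin{proof}
Let $X$ be the zero scheme. We first show that it is smooth of pure dimension three.
For No.\ 1-10, this is Lemma \ref{l net}.
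Apart from Nos.\ 1-10, 3-2 and 3-8, the variety $P$ has finitely many singular points and
$\cE$ is a sum of very ample line bundles, so the Bertini theorem applies.
(For No.\ 1-11, note that every monomial of degree $6m$ is a product of sextic monomials.)

For Nos.\ 3-2 and 3-8, the linear system is free and embeds the complement of a smooth
divisor $G$. So it is enough that $X\cap G$ be a smooth divisor on $G$.
For No.\ 3-8, $G$ is the product of the $(-1)$-curve with $\P^2$, and $X\cap G$ is its
product with a general conic.
For No.\ 3-2, $|\xi|$ maps $P$ onto a quadric of rank four in $\P^5$. It embeds the
complement of $G:=\P(\MO^2)=(\P^1)^3$, and maps $G$ to the vertex line by the third
projection. Our system restricts to the complete system $|\MO_G(0,1,2)|$. Hence
$X\cap G=\P^1\times B$ for a smooth curve $B\in|\MO_{\P^1\times\P^1}(1,2)|$.

Thus $X$ is a model, and so a threefold by Proposition \ref{p values}.
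Adjunction shows that $-K_X$ is ample, except for No.\ 3-2.
There $-K_X$ is the restriction of the free class $\xi+(1,0)$.
The only curves of degree zero for this class are the curves
$\pt\times\P^1\times\pt\subset G$, and none of them lies in $\P^1\times B$.
So $-K_X$ is ample in this case too.
\end{proof}

\subsection{Blowups}

\begin{prop}\label{p exist B}
Every number in Table \ref{tab B} has a Fano model.
\end{prop}

\begin{proof}
Products of $\P^1$ with del Pezzo surfaces give the eight numbers
3-28, 4-10, 5-3, 6-1, \dots, 10-1.
The other 63 are divided into three cases, containing 32, 11 and 20 numbers.

\medskip
\noindent\underline{Case 1: centres with equations of low degree.}
We apply Lemma \ref{l ample}(a).

On $\P^3$ and $Q$, smooth curves $[mH,nH]$ with $m\leq n$ exist by the Bertini theorem and
are cut out by $nH$. Lines are cut out by $H$, and conics and twisted cubics in $\P^3$
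by $2H$. General translates of two curves are disjoint, since both threefolds are
homogeneous. So we may take $M=3H$ on $\P^3$ for
\[
\text{2-4, 2-15, 2-25, 2-27, 2-28, 2-30, 2-33, 3-6, 3-12, 3-18, 3-25,}
\]
and $M=2H$ on $Q$ for 2-7, 2-23, 2-29, 2-31, 3-10, 3-15, 3-20.

A curve $[D,D]$ is cut out by $D$. This settles
\[
\text{2-1, 2-3, 2-5, 2-10, 2-14, 3-4, 3-7, 3-11, 3-24, 4-7,}
\]
once smooth centres are found. Here $M=-K_Y/2$, except that $M=h$ and $-K_Y=a+2h$ for 3-4.
For 3-24 and 4-7, take general fibres of the projections of $W$.
For 2-1, 2-3 and 3-4, first fix in $P$ the surface $\P(1,2,3)$, the surface $\P(1,1,2)$,
or the cone over $\P^1\times\pt$, respectively.
A general $Y$ meets it in a smooth curve by the Bertini theorem.
In the remaining cases $D$ is very ample.

For 3-30, 3-23 and 3-16, let $Z\subset V_7$ be the strict transform of a line, conic or
twisted cubic $C$ through $o$. Then $\cI_C\cdot\MO_{V_7}=\cI_Z(-E)$, so
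$2H-E=-K_{V_7}/2$ cuts out $Z$.

For 3-13, realise $W$ as a general divisor of bidegree $(1,1)$ in $\P^2\times\P^2$.
It meets the diagonal in a smooth conic. This is a curve $R_{2,2}$, defined on $W$ by the
sections $x_iy_j-x_jy_i$ of $-K_W/2$.

\medskip
\noindent\underline{Case 2: centres on a del Pezzo surface.}
Let $Y$ be $\P^3$, $Q$, $V_3$, $V_4$ or $V_5$, and write $-K_Y=rH$.
A general $S\in|(r-1)H|$ is a smooth del Pezzo surface with $-K_S=H$.
It is the blowup of $\P^2$ at $n=6,5,6,5,4$ points, respectively.
Let $l,e_1,\dots,e_n$ be the usual basis of $\Pic S$.
The cone of curves of $S$ is spanned by the lines $\Gamma$, whose classes are
$e_i$, $l-e_i-e_j$, and $2l$ minus five of the $e_i$.
Choose $Z$ in the following class.
\[
\begin{array}{l|c|c|l|c}
\text{No.}&Y&\text{centre}&\text{class of }Z&\max_\Gamma Z\cdot\Gamma\\ \hline
\text{2-9}&\P^3&C_{5,7}&H+(H+e_1)&3\\
\text{2-12}&\P^3&C_{3,6}&H+l&3\\
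\text{2-17}&\P^3&C_{1,5}&H+e_1+e_2&3\\
\text{2-22}&\P^3&R_4&2l-e_1-e_2&3\\
\text{2-13}&Q&C_{2,6}&H+(l-e_1)&2\\
\text{2-21}&Q&R_4&2l-e_1-e_2&2\\
\text{2-26}&Q&R_3&l&2\\
\text{2-11, 2-19}&V_3,\ V_4&R_1&e_1&1\\
\text{2-16}&V_4&R_2&l-e_1&1\\
\text{2-20}&V_5&R_3&l&1
\end{array}
\]
Each class contains a smooth curve. The rational ones are exceptional curves or come from
lines and conics in $\P^2$. For 2-17, pull back a general hyperplane section of a quintic
del Pezzo surface. The other three classes are sums of $H$ and a free class,
hence very ample.
In every row $Z\cdot\Gamma<r$ for all $\Gamma$, so $rH|_S-Z$ is ample.
As $-K_Y-S=H$, Lemma \ref{l ample}(b) applies.

\medskip
\noindent\underline{Case 3: centres on $\P^2$ or $\P^1\times\P^1$.}
We apply Lemma \ref{l ample}(b) to a smooth divisor $Z$ on a surface
$S\simeq\P^2$ or $\P^1\times\P^1$, as listed below.
The last two columns give classes in $\Pic S$.

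In the last five rows, $Y$ denotes the result of the first blowup, and $Z$ is what remains
to be blown up. Each curve $C$ already blown up is the base locus of a pencil in $|H|$
or $|h|$. So its exceptional divisor is $E=C\times\P^1$, and the class
$F:=H-E$ or $h-E$ defines a morphism to $\P^1$ with $F|_E=(0,1)$.
The fibres over $m$ marked points form a divisor of class $(m,0)$ on $E$.
The pencil of a second line is denoted by $F'$.
{\small
\[
\begin{array}{l|l|l|l|l|l}
\text{No.}&Y&S&-K_Y-S&-K_Y|_S&Z\\ \hline
\text{3-26, 3-19, 3-14}&V_7&\text{plane missing }o&H+2F&4&1,\ 2,\ 3\\
\text{3-29}&V_7&E&H+3F&2&1\\
\text{3-9}&\text{2-36}&\text{section in }|\xi|&\xi+h&5&4\\
\text{4-2}&\text{3-31}&\text{section in }|\xi|&\xi+(1,1)&(3,3)&(2,2)\\
\text{3-22}&\P^1\times\P^2&\pt\times\P^2&a+3h&3&2\\
\text{3-21}&\P^1\times\P^2&\P^1\times\text{line}&2a+2h&(2,3)&(1,2)\\
\text{3-5}&\P^1\times\P^2&\P^1\times\text{conic}&2a+h&(2,6)&(1,5)\\
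\text{4-8, 4-6, 4-3, 4-13}&(\P^1)^3&\text{diagonal}\times\P^1&(1,1,2)&(4,2)&(d,1)\\ \hline
\text{4-5}&\P^1\times\F_1&\text{general in }|h|&2a+h+F&(2,3)&(1,2)\\
\text{4-11}&\P^1\times\F_1&E&2a+h+2F&(2,1)&(1,0)\\
\text{4-12}&\Bl_{R_1}\P^3&E&2H+2F&(3,1)&(2,0)\\
\text{4-9, 5-2}&\Bl_{R_1+R_1}\P^3&E&H+2F+F'&(3,1)&(1,0),\ (2,0)\\
\text{4-4, 5-1}&\Bl_{[H,H]}Q&E&H+2F&(4,1)&(2,0),\ (3,0)
\end{array}
\]
}%
In each row, $-K_Y-S$ is a positive combination of free classes whose morphisms
jointly embed $Y$, so it is ample.
The last two columns show that $-K_Y|_S-Z$ is ample.
\end{proof}

\section{Irreducibility criteria}\label{s irr crit}

Consider a collection of curves in a fixed variety, of threefolds, or of threefolds with
marked centres. We call it \emph{irreducible} if it is empty or consists of the closed
fibres of a smooth projective family of such objects over a quasi-projective variety.
Threefolds are taken up to isomorphism.
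We build base varieties by passing to open subsets, products, total spaces of vector
bundles, and total spaces of smooth projective families of curves.
All four operations preserve integrality and quasi-projectivity.

\begin{lem}\label{l curves}
Each of the following collections of smooth curves is irreducible.
\begin{enumerate}
\item Rational curves of a given class $\beta$ on a smooth projective toric variety.
\item Lines on $Q$; curves $R_{2,2}$ on $W$; rational cubics on $\Gr(2,5)$.
\item Curves of genus $g$ and degree $d>2g-2$ in $\P^n$; curves of genus $5$ and
degree $7$ in $\P^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Being a closed immersion is an open condition, so we may parametrise maps from curves.

(1) Let $D_i$ be the invariant prime divisors.
In homogeneous coordinates, a map from $\P^1$ of class $\beta$ is given by binary forms of
degrees $D_i\cdot\beta$ which together avoid the irrelevant locus \cite{Cox95}.
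(A form of negative degree is zero.) Such tuples form an open subset of a vector space.

(2) The group $\mathrm{SO}_5$ is transitive on the lines of $Q$.

A map $\P^1\to W$ of degree $(2,2)$ is given by two base point free triples $x,y$ of
binary quadrics with $\sum x_iy_i=0$.
The kernel of $x:\MO(2)^3\to\MO(4)$ has rank two and degree two, and its summands have
degree at most two. So they have non-negative degree, and the kernel has $h^0=4$.
Thus the pairs $(x,y)$ form an open subset of a vector bundle over the space of
triples $x$.

A map $\P^1\to\Gr(2,5)$ of degree three is a quotient $\MO^5\to\cF$ of rank two and degree
three. We have $h^0(\cF)=5$. The kernel of $H^0(\cF)\otimes\MO\to\cF$ has rank three,
degree $-3$ and no sections, so it is $\MO(-1)^3$.
Hence all such maps arise from pairs consisting of a subbundle inclusion
$\iota:\MO(-1)^3\to\MO^5$ and a matrix $\MO^5\to\MO^5$ which induces a surjection onto
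$\operatorname{Coker}\iota$. These pairs form an open subset of a vector space.

(3) There is a smooth projective family $\cC\to M$ over a quasi-projective variety
containing every curve of genus $g$. Take $\P^1$ if $g=0$, the smooth plane cubics if
$g=1$, and the smooth tricanonical curves if $g\geq2$ \cite{DM69}.

Suppose that $d>2g-2$, and let $T$ be the $d$-th fibre power of $\cC$ over $M$.
It parametrises the pairs $(C,L)$ with $L=\MO_C(x_1+\dots+x_d)$,
which include all very ample line bundles of degree $d$. Here $h^0(L)=d+1-g$.

A curve of genus $5$ and degree $7$ in $\P^3$ is not planar, so $h^0(\MO_C(1))\geq4$.
By Riemann--Roch, $\MO_C(1)\simeq\omega_C(-x)$ for a point $x$.
In this case take $T=\cC$ and $L=\omega_C(-x)$, so that $h^0(L)=4$ throughout.

In both cases the spaces $H^0(C,L)^{n+1}$ form a vector bundle over $T$.
The tuples defining embeddings form an open subset of it.
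\end{proof}

\section{Proof of irreducibility}\label{s irr}

\begin{prop}\label{p irreducible}
The Fano models of any given type form an irreducible collection.
\end{prop}

\begin{proof}
Being Fano is an open condition in smooth projective families.
For Table \ref{tab A}, we can therefore take an open subset of $H^0(P,\cE)$.

For Table \ref{tab B}, it suffices to find an irreducible collection of pairs $(Y,Z)$ of
the prescribed kind, with their marked points, that includes all those giving Fano models.
Indeed, blowing up a smooth family along a centre smooth over the base gives a smooth
family and commutes with passing to fibres. This applies first to the curves, and then to
the fibres over the marked points. There are three cases.

\medskip
\noindent\underline{2-1, 2-3, 2-5, 2-10, 2-14, 3-4.}
The sections of $H$ on $V_d$ come from forms of degree one on $P$, and the sections of $h$
on 2-18 come from $\P^2$. So the equations of $Y$ and the two equations of $Z$ range over
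an open subset of a fixed vector space.

\medskip
\noindent\underline{2-11, 2-13, 2-16, 2-19, 2-20, 2-21, 2-26.}
Let $(P,\cE)$ be the entry of Table \ref{tab A} for $Y$, so that $P$ is $\P^4$, $\P^5$ or
$\Gr(2,5)\subset\P^9$. The centre $Z$ is a curve of genus $g$ and degree $d\geq2g+1$.

We claim that $Z$ is linearly normal if $X=\Bl_ZY$ is Fano.
This is clear for rational curves of degree at most three.
Otherwise $Y=Q$ and $(g,d)=(0,4)$ or $(2,6)$, so $h^0(\MO_Z(1))=5$.
If $Z$ lay in a hyperplane, then $H-E$ would be a nonzero effective class on $X$,
where $E$ is the exceptional divisor. This is impossible, because
\[
(-K_X)^2\cdot(H-E)=(18-d)-(3d+2-2g)\leq0 .
\]
The claim follows.

By Lemma \ref{l curves}, the linearly normal smooth curves in $P$ of this genus and degree
are parametrised by a variety $T$.
A linearly normal curve with $d\geq2g+1$ is projectively normal
\cite[Corollary on p.~55]{Mum70}.
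So the maps $H^0(P,\cE)\to H^0(Z,\cE|_Z)$ are surjective, with targets of constant
dimension. Their kernels form a vector bundle over $T$.
The open subset on which the section defines a smooth threefold $Y$ is the required base.

\medskip
\noindent\underline{All other numbers.}
Now $Y$ is a fixed variety: it is $Q$, $W$ or toric.
The curves $[D,D']$ are parametrised by an open subset of $|D|\times|D'|$, and
every other summand is covered by Lemma \ref{l curves}.
Take the product of these parameter spaces over the summands.
For each marked point, replace the base by the total space of the corresponding family of
curves. Finally, restrict to the open subset where the curves are disjoint and the marked
points are distinct.
\end{proof}

\begin{thm}\label{t final}
For each of the $105$ numbers x-yz, the Fano threefolds of No.\ x-yz form one deformation
family. Up to isomorphism, they are precisely the closed fibres of a smooth projective
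morphism $\pi:\cX\to U$ of quasi-projective varieties.
\end{thm}

\begin{proof}
By Theorem \ref{t number}, these threefolds are the Fano models of type x-yz.
This collection is non-empty by Propositions \ref{p exist A} and \ref{p exist B},
and irreducible by Proposition \ref{p irreducible}. This gives $\pi:\cX\to U$.
The total space is integral, being smooth with connected fibres over a variety.
So each number lies in a single deformation family.
Different numbers lie in different families by Theorem \ref{t number}.
\end{proof}

\begin{thebibliography}{IKTT26}

\bibitem[AT23]{FanoIII}
M.~Asai and H.~Tanaka,
\emph{Fano threefolds in positive characteristic III}, arXiv:2308.08124.

\bibitem[Cox95]{Cox95}
D.~A.~Cox, \emph{The functor of a smooth toric variety},
Tohoku Math. J. \textbf{47} (1995), 251--262.

\bibitem[DM69]{DM69}
P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus},
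Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[IKTT26]{IKTT26}
T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka,
\emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed
characteristic}, arXiv:2601.10106.

\bibitem[IP99]{IP99}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties},
Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[Jou83]{Jou83}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[KT26]{KT26}
A.~Kanemitsu and H.~Tanaka,
\emph{Prime Fano threefolds in positive characteristic}, arXiv:2608.21263.

\bibitem[MM81]{MM81}
S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$},
Manuscripta Math. \textbf{36} (1981/82), 147--162.

\bibitem[MM85]{MM85}
S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$, I},
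Algebraic and Topological Theories, Kinokuniya, 1985, 496--545.

\bibitem[MM03]{MM03}
S.~Mori and S.~Mukai, \emph{Erratum: Classification of Fano $3$-folds with $B_2\geq2$},
Manuscripta Math. \textbf{110} (2003), 407.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Varieties defined by quadratic equations},
Questions on Algebraic Varieties, Cremonese, 1970, 29--100.

\bibitem[Str87]{Str87}
S.~A.~Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties},
Lecture Notes in Math. \textbf{1266}, Springer, 1987, 251--272.

\bibitem[Tan23a]{FanoI}
H.~Tanaka, \emph{Fano threefolds in positive characteristic I}, arXiv:2308.08121.

\bibitem[Tan23b]{FanoIV}
H.~Tanaka, \emph{Fano threefolds in positive characteristic IV}, arXiv:2308.08127.

\bibitem[Tan26]{Tan26}
H.~Tanaka, \emph{105 families of Fano threefolds in positive characteristic},
arXiv:2609.27942.

\end{thebibliography}

\end{document}
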